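# Aut(μ) is Roelcke precompact: a proof by uniform limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner proved that the Roelcke compactification of $G=\mathrm{Aut}(\mu)$ is the space $\mathcal J$ of Markov operators. We show that the whole theorem follows from the interval exchanges classically used to prove that $G$ is dense in $\mathcal J$. They define continuous maps $\mathcal J\to G$ which, on $G$, converge uniformly to the identity for the Roelcke uniformity. The hard half of the theorem then becomes the fact that a uniform limit of uniformly continuous maps is uniformly continuous.

## 1. Introduction

Let $(X,\mu)$ be an atomless standard Borel probability space. Let $G=\mathrm{Aut}(\mu)$ be its group of measure-preserving automorphisms. Sets and maps are taken modulo null sets. We identify $T\in G$ with the unitary operator $f\mapsto f\circ T^{-1}$ on $L^2(\mu)$. The weak and strong operator topologies agree on unitaries, and give $G$ its usual topology.

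A *Markov operator* is a contraction $K$ of $L^2(\mu)$ such that $K\mathbf 1=K^*\mathbf 1=\mathbf 1$, and $Kf\ge0$ whenever $f\ge0$. These operators form a weakly closed, hence compact, subset $\mathcal J\supset G$ of the operator unit ball. The unique uniformity of $\mathcal J$ is generated by the functions $K\mapsto\langle Kf,g\rangle$.

The *Roelcke uniformity* of $G$ has the basic entourages $\{(S,T):T\in VSV\}$, where $V$ is a neighbourhood of the identity. When it is precompact, its completion is called the *Roelcke compactification*.

**Theorem (Glasner [4]).** *The uniformity induced on $G$ by $\mathcal J$ is the Roelcke uniformity, and $G$ is dense in $\mathcal J$. Thus $G$ is Roelcke precompact, and $G\hookrightarrow\mathcal J$ is its Roelcke compactification.*

### Known proofs

I know of two routes to this theorem.

The simpler is Glasner's own, which follows Uspenskij's work on the unitary group [11]. Take a finite partition $(A_i)$ and two weakly close automorphisms $S,T$. The cells $A_i\cap T^{-1}A_j$ and $A_i\cap S^{-1}A_j$ have only approximately equal measures. Glasner trims the former, embeds the trimmed cells in the latter, and extends over the leftover set to obtain $R\in G$. One must then bound the errors to see that both $R$ and $TR^{-1}S^{-1}$ almost preserve the partition. Density of $G$ in $\mathcal J$, a theorem of Brown [2], is a separate input quoted from the literature.

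Ben Yaacov and Tsankov [1, §2] describe the Roelcke compactification of the automorphism group of any $\aleph_0$-categorical metric structure as a space of types. For the measure algebra, these types are the self-couplings of $\mu$. Le Maître [9, §2] gives an exposition of the precompactness part of this approach, and Ibarlucía [7] extends the description to randomized structures.

### What is new

We prove the full theorem, density included, without ever comparing two nearby automorphisms. Instead we use explicit **continuous maps from the compact space back into the group**,
$$\sigma_n:\mathcal J\to G,$$
such that $\sigma_n(T)$ lies exactly in the double coset of $T$ with respect to a small subgroup. The trimming, the leftover set and the two error bounds disappear, and no density theorem is quoted.

The raw materials are classical. The interval exchanges below appear, with rational lengths, in the density proof of Glasner, Lemańczyk and Weiss [5, §3.3]. Part (c) of the Lemma is the error-free case of the cell matching in [4] and [12]. It expresses the familiar description of double cosets of partition stabilizers by matrices; see [3] for symmetric groups and [10, §1.3] for measure spaces. The new point, as far as I know, is that the continuity of the density construction makes this error-free case sufficient for the whole theorem.

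Apart from the generalities recalled above and elementary facts about uniform continuity, we use only the following result, which Glasner also uses.

**Isomorphism theorem** [8, Theorem 17.41]. *Every atomless standard Borel probability space is isomorphic to the unit interval with Lebesgue measure.*

In particular, after normalizing, any two Borel subsets of the interval with the same measure are isomorphic as measure spaces.

## 2. The proof

We may take $X=[0,1)$ with Lebesgue measure. For a given $n$, let $I_1,\dots,I_N$ be the $N=2^n$ dyadic intervals of length $1/N$. Put
$$H_n=\{T\in G: TI_i=I_i\text{ for all }i\},\qquad m_{ij}(K)=\langle K\mathbf 1_{I_i},\mathbf 1_{I_j}\rangle\quad(K\in\mathcal J).$$
For $T\in G$ we have $m_{ij}(T)=\mu(I_i\cap T^{-1}I_j)$.

Since $K$ is Markov, the matrix $(m_{ij}(K))$ is nonnegative, and its rows and columns each sum to $1/N$. So we can cut $X$ in two ways:

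- cut each $I_i$ into consecutive intervals $A_{i1},\dots,A_{iN}$;
- cut each $I_j$ into consecutive intervals $B_{1j},\dots,B_{Nj}$,

where $A_{ij}$ and $B_{ij}$ both have length $m_{ij}(K)$, possibly zero. Define $\sigma_n(K)\in G$ to be the map that translates each $A_{ij}$ onto $B_{ij}$.

**Lemma.**

(a) *The map $\sigma_n:\mathcal J\to G$ is continuous.*

(b) *$m_{ij}(\sigma_n(K))=m_{ij}(K)$ for all $K\in\mathcal J$ and all $i,j$.*

(c) *$\sigma_n(T)\in H_nTH_n$ for all $T\in G$.*

*Proof.* (a) The left endpoints $a_{ij}$ of $A_{ij}$ and $b_{ij}$ of $B_{ij}$ are partial sums of the entries of the matrix, so they depend continuously on $K$. Hence, for $f,g\in C[0,1]$, so does
$$\langle\sigma_n(K)f,g\rangle=\sum_{i,j}\int_0^{m_{ij}(K)}f(a_{ij}+t)\,\overline{g(b_{ij}+t)}\,dt .$$
This suffices because $C[0,1]$ is dense in $L^2$.

(b) By construction, $I_i\cap\sigma_n(K)^{-1}I_j=A_{ij}$.

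(c) Put $S=\sigma_n(T)$. By (b) and the isomorphism theorem, there is $Q\in G$ with
$$Q(I_i\cap T^{-1}I_j)=I_i\cap S^{-1}I_j\qquad\text{for all }i,j.$$
Taking the union over $j$ gives $Q\in H_n$. Taking the union over $i$ gives $SQT^{-1}\in H_n$. Hence $S=(SQT^{-1})\,T\,Q^{-1}\in H_nTH_n$. ∎

*Proof of the Theorem.* We use twice that dyadic step functions are dense in $L^2$.

**Density.** If $f,g$ are dyadic step functions, (b) gives $\langle\sigma_n(K)f,g\rangle=\langle Kf,g\rangle$ for all large $n$. So $\sigma_n(K)\to K$ for every $K\in\mathcal J$.

**The identity $(G,\mathcal J)\to(G,\mathrm{Roelcke})$ is uniformly continuous.** Each dyadic step function is fixed by $H_n$ for all large $n$. So each neighbourhood $V$ of the identity contains $H_n$ for all large $n$. For these $n$, (c) gives
$$\sigma_n(T)\in VTV\qquad\text{for every }T\in G.$$
Thus $\sigma_n|_G$ converges uniformly to the identity for the Roelcke uniformity. Each $\sigma_n$ is uniformly continuous, being continuous on the compact space $\mathcal J$ by (a). A uniform limit of uniformly continuous maps is uniformly continuous.

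**Its inverse is uniformly continuous.** This holds for any group of unitaries. For $P,S,Q\in G$ and unit vectors $f,g$,
$$|\langle PSQf,g\rangle-\langle Sf,g\rangle|\le\|Qf-f\|+\|P^{-1}g-g\|.$$
The right side does not depend on $S$, and tends to $0$ as $P,Q$ tend to the identity.

So $G$, with its Roelcke uniformity, is a dense uniform subspace of the compact space $\mathcal J$. It is therefore precompact, with completion $\mathcal J$. ∎

## 3. Two by-products

Neither remark is needed for the proof above.

**An exact decomposition.** By (a), the set $C_n=\sigma_n(\mathcal J)$ of interval exchanges is compact in $G$. By (c),
$$G=H_nC_nH_n .$$
Roelcke precompactness is thus witnessed by an exact Cartan-type decomposition, with a compact middle factor and an arbitrarily small subgroup on either side.

**The unitary group.** The same argument proves Uspenskij's theorem [11]: the Roelcke compactification of $U(\ell^2)$ is the space of all contractions with the weak operator topology.

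Let $E_n$ be the span of the first $n$ basis vectors, and let $H_n$ be the group of unitaries fixing $E_n$ pointwise. If a contraction $K$ has compression $C$ to $E_n$, let $\sigma_n(K)$ be Halmos's unitary dilation [6]
$$\begin{pmatrix}C&(1-CC^*)^{1/2}\\(1-C^*C)^{1/2}&-C^*\end{pmatrix}$$
on $E_{2n}$, extended by the identity on $E_{2n}^\perp$. It depends continuously on $K$ and has compression $C$. These are the analogues of (a) and (b).

For (c), let $T$ be unitary and put $S=\sigma_n(T)$. Since $S$ and $T$ have the same compression, the map
$$x+T^{-1}y\mapsto x+S^{-1}y\qquad(x,y\in E_n)$$
is a well-defined isometry between finite-dimensional subspaces. Any unitary extension $Q$ satisfies $Q\in H_n$ and $SQT^{-1}\in H_n$. The proof of the Theorem now applies word for word, with $\bigcup_nE_n$ in place of the dyadic step functions.
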